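\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RRR}{\mathsf{R}}
\newcommand{\KKK}{\mathsf{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
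\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
\DeclareMathOperator{\inv}{\mathsf{inv}}
\DeclareMathOperator{\Ainv}{\mathsf{Ainv}}
\DeclareMathOperator{\Binv}{\mathsf{Binv}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\udim}{\underline{dim}}
\numberwithin{equation}{section}

\begin{document}
\title[Atomic inversions and torsion-free classes]{Atomic inversions and simple objects in torsion-free classes\\ over preprojective algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto proved that, over a preprojective algebra of type ADE, the simple objects of the torsion-free class $\FF(w)$ correspond to the Bruhat inversions of $w$. We classify the simple objects of $\FF(w)$ for every symmetrizable Cartan matrix: they correspond to the inversions which are not a sum of two inversions. For quivers over $\C$, we go beyond the Weyl group and determine the dimension vectors of the simple objects in the torsion-free class of an arbitrary stability parameter. The answer contains both Enomoto's theorem and Crawley-Boevey's theorem on simple modules over preprojective algebras. We also prove Enomoto's semibrick conjecture for all quivers without loops, and characterize the Jordan-H\"older property of $\FF(w)$ in every symmetrizable type.
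\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the description, in terms of roots, of the simple objects in torsion-free classes over preprojective algebras which need not be of Dynkin type.

\subsection{Background}
Let $Q$ be a finite quiver without loops, $\Pi$ its preprojective algebra and $W$ its Weyl group. Buan-Iyama-Reiten-Scott \cite{BIRS} attached to each $w\in W$ a torsion-free class $\FF(w)$ of finite-dimensional $\Pi$-modules. These belong to a larger family. Every linear form $\theta$ on the root lattice defines a torsion-free class
\[
\FF_\theta:=\{M \mid \theta(\udim L)<0 \text{ for all non-zero submodules $L$ of $M$}\},
\]
and $\FF(w)$ is obtained by taking $\theta$ in the Weyl chamber of $w$ \cite{BKT}. In Dynkin type, the classes $\FF(w)$ are all the torsion-free classes \cite{Miz}.

A non-zero object of a torsion-free class $\FF$ is \emph{simple} if it is not an extension of two non-zero objects of $\FF$. For $Q$ of type ADE, Enomoto \cite[Theorem A]{Eno2} showed that the simple objects of $\FF(w)$ are in bijection with the \emph{Bruhat inversions} of $w$, the inversions which give covering relations in the Bruhat order. This extended his result on path algebras of type A \cite{Eno1}. He deduced a criterion for the Jordan-H\"older property (JHP), and posed three conjectures on non-simple bricks \cite[Section 4.5]{Eno2}. A further conjecture of his, on factorial Schubert varieties, was proved in simply-laced type and disproved in general by Li-Rietsch-Yang \cite{LRY}.

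\subsection{Main results}
Enomoto's theorem is false as stated outside type ADE. For the Kronecker quiver and $w=s_1s_2s_1$, there are three simple objects but only two Bruhat inversions. We call an inversion of $w$ \emph{atomic} if it is not the sum of two inversions of $w$. With this notion, no assumption on the type is needed. For non-symmetric Cartan matrices, we use preprojective algebras of species.

\begin{theoremi}[= Theorem \ref{thm:main}]\label{thmA}
Let $\Pi$ be a preprojective algebra of a symmetrizable generalized Cartan matrix, and let $w\in W$. Then $M\mapsto\udim M$ is a bijection between the following sets:
\begin{enumerate}
\item The isomorphism classes of simple objects in $\FF(w)$.
\item The atomic inversions of $w$.
\end{enumerate}
\end{theoremi}

Atomic inversions and Bruhat inversions agree for all $w$ exactly in type ADE (Proposition \ref{prop:compare}). The same classification holds for the finite torsion-free classes of any acyclic quiver (Theorem \ref{thm:path}).

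Our second result treats every $\theta$, including those outside the Tits cone. Let $\inv(\theta)$ be the set of positive roots $\be$, real or imaginary, with $\theta(\be)<0$. Put $p(\be):=1-\frac12(\be,\be)$.

\begin{theoremi}[= Theorem \ref{thm:theta}]\label{thmB}
Let $\Pi$ be the preprojective algebra over $\C$ of a finite quiver without loops, and let $\theta$ be any real linear form on the root lattice. The following are equivalent for a dimension vector $\be$:
\begin{enumerate}
\item $\FF_\theta$ has a simple object of dimension vector $\be$.
\item $\be\in\inv(\theta)$, and $p(\be)>\sum_{i=1}^m p(\be_i)$ whenever $\be=\be_1+\dots+\be_m$ with $m\geq2$ and $\be_i\in\inv(\theta)$.
\end{enumerate}
In this case, the simple object is unique if $\be$ is real, and there are infinitely many if $\be$ is imaginary.
\end{theoremi}

If $\theta$ is in the chamber of $w$, then $p$ vanishes on $\inv(\theta)=\inv(w)$ and (2) says that $\be$ is atomic. If $\theta$ is negative on all simple roots, then Theorem \ref{thmB} is Crawley-Boevey's description of the dimension vectors of simple $\Pi$-modules \cite{CB2}. We do not reprove that result: our argument uses it for deformed preprojective algebras, as well as its version for stable modules \cite{BS}. The statement does not extend to all torsion-free classes (Example \ref{ex:nonnum}).

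Our third result proves the second and third conjectures of \cite[Section 4.5]{Eno2}. They were stated in type ADE, and Enomoto reported a verification in types $A_n$, $D_n$ and $E_6$.

\begin{theoremi}[= Theorem \ref{thm:conj}]\label{thmC}
Let $\Pi$ be the preprojective algebra of a finite quiver without loops, over any field. The following are equivalent for $w\in W$ and a brick $B\in\FF(w)$:
\begin{enumerate}
\item $B$ is not simple in $\FF(w)$.
\item $\udim B$ is the middle root of a subword $s_is_js_i$ with $s_is_js_i=s_js_is_j$ in a reduced expression of $w$.
\item There is an exact sequence $0\to S\to B\to T\to0$, where $S$ and $T$ are bricks in $\FF(w)$ with $\Hom(S,T)=0=\Hom(T,S)$.
\item Some brick sequence of $\FF(w)$ does not contain $B$.
\end{enumerate}
\end{theoremi}

This fails for the species of type $B_2$, and the first conjecture of \cite[Section 4.5]{Eno2} fails in type $A_3$ (Examples \ref{ex:B2} and \ref{ex:A3}). Finally, we extend the criterion for (JHP).

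\begin{theoremi}[= Theorem \ref{thm:jhp}]\label{thmD}
In the setting of Theorem \ref{thmA}, the following are equivalent:
\begin{enumerate}
\item $\FF(w)$ satisfies (JHP).
\item The atomic inversions of $w$ are linearly independent.
\item The number of atomic inversions of $w$ is $\#\supp(w)$.
\item The Bruhat inversions of $w$ form a $\Z$-basis of $\bigoplus_{i\in\supp(w)}\Z\al_i$.
\end{enumerate}
\end{theoremi}

Together with \cite{LRY}, this shows that (JHP) detects factorial Schubert varieties in every finite type, provided that one passes to the dual root system (Corollary \ref{cor:factorial}).

\subsection{Organization}
Section \ref{sec:2} contains what we need on roots. In Section \ref{sec:3}, we prove an orthogonality property of simple objects in $\FF_\theta$ over any algebra, on which both classifications rest. Section \ref{sec:4} deals with $\FF(w)$ and proves Theorems \ref{thmA}, \ref{thmC} and \ref{thmD}. Theorem \ref{thmB} is proved in Section \ref{sec:5}, and path algebras are treated in Section \ref{sec:6}.

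\subsection{Conventions and notation}
For an algebra $\Lambda$ over a field $k$, we write $\md\Lambda$ for the category of all finite-dimensional modules, nilpotent or not. A \emph{torsion-free class} is a full subcategory closed under submodules and extensions, and $\simp\FF$ is the set of isomorphism classes of simple objects of $\FF$. A \emph{brick} is a module whose endomorphism ring is a division ring. The symbols ${}^\perp(-)$ and $(-)^\perp$ denote $\Hom$-orthogonal subcategories, and $\add M$ consists of the summands of finite direct sums of copies of $M$. A \emph{proper quotient} is a quotient by a non-zero submodule. Subwords are always consecutive, and $0\in\N$.

\section{Preliminaries on root systems}\label{sec:2}
In this section, we introduce atomic inversions and compare them with Bruhat inversions. We also prepare a lemma on imaginary roots for Section \ref{sec:5}.

\subsection{Basic definitions}
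Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. The root lattice $\Z^I$ has the basis $\{\al_i\}$ and the symmetric form $(\al_i,\al_j)=d_ia_{ij}$. We write $\hgt x$ for the sum of the coordinates of $x$. The Weyl group $W$ is generated by the reflections $s_i\colon\al_j\mapsto\al_j-a_{ij}\al_i$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the set of all roots, real and imaginary. Let $K$ be the set of non-zero $x\in\N^I$ with connected support such that $(x,\al_i)\leq0$ for all $i$. We use the following facts from \cite[Chapter 5]{Kac2}.
\begin{itemize}
\item[(R1)] Every root $\be$ has connected support. It is real if and only if $(\be,\be)>0$, and then $\Phi\cap\Q\be=\{\pm\be\}$.
\item[(R2)] The set of positive imaginary roots is $W\cdot K$. In particular it is $W$-stable, and $(x,y)\leq0$ for any two of its elements.
\item[(R3)] If $\ga$ is a real root and $\be\neq\ga$ is a root with $(\be,\ga)>0$, then $\be-\ga$ is a root.
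\end{itemize}

For $w\in W$, put $\inv(w):=\Phi^+\cap w\Phi^-$. A reduced expression $w=s_{i_1}\cdots s_{i_l}$ lists $\inv(w)$ without repetition as the \emph{root sequence}
\[
\be_m:=s_{i_1}\cdots s_{i_{m-1}}(\al_{i_m})\qquad(1\leq m\leq l).
\]
We put $\supp(w):=\{i_1,\dots,i_l\}$, and write $\N\inv(w)$ for the monoid generated by $\inv(w)$.

\subsection{Atomic inversions and Bruhat inversions}
\begin{definition}
An inversion $\be$ of $w$ is \emph{atomic} if it is not the sum of two inversions of $w$. It is a \emph{Bruhat inversion} if $\ell(t_\be w)=\ell(w)-1$, where $t_\be$ is the reflection along $\be$. We denote the two sets by $\Ainv(w)$ and $\Binv(w)$.
\end{definition}

By a \emph{decomposition} of a vector in $\inv(w)$, we mean an expression of it as a sum of two or more inversions of $w$, with repetitions allowed.

\begin{proposition}\label{prop:two}
An inversion $\be$ of $w$ is atomic if and only if it has no decomposition in $\inv(w)$.
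\end{proposition}
\begin{proof}
The ``if'' part is clear. Let $\be=\ga_1+\dots+\ga_m$ be a decomposition. Since $(\be,\be)>0$, we may assume $(\be,\ga_1)>0$. Then $\be-\ga_1=\ga_2+\dots+\ga_m$ is a root by (R3). It is positive and its image under $w^{-1}$ is negative, so it is an inversion. Thus $\be$ is not atomic.
\end{proof}

In particular, $\Ainv(w)$ generates $\N\inv(w)$. Bruhat inversions play the same role for real coefficients, by the following theorem of Dyer. For finite $W$, see also \cite[Section 2.3]{Eno2}.

\begin{theorem}[{\cite{Dye}, see \cite[Section 4]{DH}}]\label{thm:dyer}
The Bruhat inversions of $w$ are the inversions which span extreme rays of the cone $\R_{\geq0}\inv(w)$.
\end{theorem}

\begin{proposition}\label{prop:compare}
We have $\Binv(w)\subset\Ainv(w)$. Equality holds for all $w\in W$ if and only if every component of $A$ is of finite type ADE.
\end{proposition}
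\begin{proof}
The inclusion follows from Theorem \ref{thm:dyer}, and equality in type ADE is proved in \cite[Section 2.3]{Eno2}. If $a_{ji}\leq-2$, then the root sequence of $s_is_js_i$ satisfies $\be_1+\be_3=-a_{ji}\be_2$. So $\be_2$ is atomic but not extreme.

In the remaining case, the diagram has a full subdiagram of affine type ADE. Let $\Phi_0$ be its finite root system and $\delta$ its minimal imaginary root. Its Weyl group contains a translation $w$ with
\[
\inv(w)=\{\ga+n\delta\mid\ga\in\Phi_0^+,\ 0\leq n<4\hgt\ga\}.
\]
For a simple root $\al$ of $\Phi_0$, the inversion $\al+\delta$ is atomic. It is not extreme, since it is the average of $\al$ and $\al+2\delta$.
\end{proof}

\subsection{Pairs of imaginary roots}
Here we assume that $A$ is symmetric and all $d_i=1$. The function $p(x)=1-\frac12(x,x)$ satisfies
\begin{equation}\label{eq:p}
p(x+y)=p(x)+p(y)-1-(x,y).
\end{equation}

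\begin{lemma}\label{lem:imag}
\begin{enumerate}
\item If $x,y\in\Phi^+$ and $(x,y)<0$, then $x+y\in\Phi^+$.
\item Let $x$ be a positive imaginary root and $y$ a sum of positive imaginary roots. If $x+y$ is a root and $(x,y)=0$, then $y\in\Q x$.
\item Let $x,y\in\Phi^+$ satisfy $(x,x)<0$, $(y,y)<0$ and $(x,y)=-1$. Then every positive root in $\Q x+\Q y$ is a non-negative combination of $x$ and $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If one of the roots is real, use (R3). Otherwise both stay positive under $W$, so we may assume that $x+y$ has minimal height in its orbit. Then $(x+y,\al_i)\leq0$ for all $i$. The support of $x+y$ is connected since $(x,y)\neq0$. Hence $x+y\in K$.

For (2) and (3), we may assume $x\in K$. Put $J:=\supp x$ and $J_0:=\{i\in J\mid(x,\al_i)=0\}$. Note that $(x,\al_i)<0$ if $i\notin J$ is adjacent to $J$. For $z$ supported on $J$, expanding the squares gives
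\[
(z,z)=\sum_{i\in J}(x,\al_i)\frac{z_i^2}{x_i}+\sum_{\{i,j\}\subset J,\ i\neq j}|a_{ij}|\,x_ix_j\Bigl(\frac{z_i}{x_i}-\frac{z_j}{x_j}\Bigr)^2.
\]
Thus if $z$ is supported on $J_0$, then $(z,z)\geq0$, with equality only if $z\in\Q x$.

(2) We have $(x,\al_i)=0$ for all $i\in\supp y$. Since $\supp(x+y)$ is connected, this forces $\supp y\subset J_0$. As $(y,y)\leq0$ by (R2), we get $y\in\Q x$.

(3) The Gram matrix of $x,y$ is negative definite. Suppose that $J\subset\supp y$. Since $(x,y)=-1$, exactly one $j\in\supp y$ has $(x,\al_j)\neq0$, and $j\in J$ because $(x,x)<0$. Connectedness of $\supp y$ now gives $\supp y=J$. Then $z:=y_jx-x_jy$ is supported on $J_0$ and has $(z,z)<0$, a contradiction. So there is $i\in J\setminus\supp y$.

A positive root $ax+by$ is imaginary, so it remains positive when $x$ is moved into $K$. Its $i$-th coordinate shows $a\geq0$. By symmetry $b\geq0$.
\end{proof}

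\section{Simple objects in a numerical torsion-free class}\label{sec:3}
Let $\Lambda$ be any $k$-algebra, and let $\theta$ be a real-valued function on $\md\Lambda$ which is additive on short exact sequences. Define $\FF_\theta$ as the category of modules all of whose non-zero submodules $L$ satisfy $\theta(L)<0$. By additivity, it is a torsion-free class.

\begin{lemma}\label{lem:simple}
A non-zero module $S\in\FF_\theta$ is simple in $\FF_\theta$ if and only if $\theta(N)\geq0$ for every proper quotient $N$ of $S$. In this case, every non-zero morphism from $S$ to an object of $\FF_\theta$ is injective, and $S$ is a brick.
\end{lemma}
\begin{proof}
Since $\FF_\theta$ is closed under submodules, $S$ is simple if and only if it has no non-zero proper quotient in $\FF_\theta$. This gives the ``if'' part and the last sentence.

Suppose that some proper quotient $N$ has $\theta(N)<0$, and choose it of minimal dimension. For $0\neq L\subset N$, we have $\theta(L)=\theta(N)-\theta(N/L)<0$. So $N\in\FF_\theta$, and $S$ is not simple.
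\end{proof}

The vanishing of morphisms \emph{from} a simple object to smaller objects was used in \cite{Eno2}. The function $\theta$ also controls morphisms in the other direction.

\begin{proposition}\label{prop:orth}
Let $S$ be a simple object in $\FF_\theta$. If $X\in\FF_\theta$ satisfies $\dim_kX<\dim_kS$ and $\theta(X)>\theta(S)$, then $\Hom(S,X)=0=\Hom(X,S)$.
\end{proposition}
\begin{proof}
There is no injection $S\to X$, so $\Hom(S,X)=0$. If $f\colon X\to S$ is non-zero, then $\Coker f$ is a proper quotient of $S$. But $\Ker f\in\FF_\theta$, so
\[
\theta(\Coker f)=\theta(S)-\theta(X)+\theta(\Ker f)<0.
\]
This contradicts Lemma \ref{lem:simple}.
\end{proof}

When $\theta$ is a linear function of the dimension vector, the hypotheses hold whenever $\udim S=\udim X+\udim Y$ for non-zero $X,Y\in\FF_\theta$.

\section{Torsion-free classes associated with Weyl group elements}\label{sec:4}
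In this section, we set up brick sequences for an arbitrary symmetrizable matrix $A$, and use them to study the simple objects of $\FF(w)$.

\subsection{Notation and preliminary results}
We recall preprojective algebras of species \cite{DR,Kul,DST}. Take separable field extensions $k_i/k$ of degree $d_i$. For $i\neq j$, take a $k_i$-$k_j$-bimodule $V_{ij}$, central over $k$, with $\dim_kV_{ij}=-d_ia_{ij}$ and $V_{ji}=\Hom_k(V_{ij},k)$. Such data exist for every $A$, for instance over any finite field. The trace forms identify $V_{ji}$ with both one-sided duals of $V_{ij}$, which gives canonical elements $c_{ij}\in V_{ij}\otimes_{k_j}V_{ji}$. Fix signs $\varepsilon_{ij}=-\varepsilon_{ji}$. The \emph{preprojective algebra} $\Pi$ is the tensor algebra of $\bigoplus V_{ij}$ over $\prod k_i$, modulo the relations $\sum_j\varepsilon_{ij}c_{ij}$ for $i\in I$. If all $d_i=1$, it is the usual preprojective algebra of a quiver without loops, and $k$ is arbitrary. We call this the \emph{quiver case}.

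A module $M$ has $k_i$-vector spaces $M_i$ as components, and $\udim M:=\sum_i(\dim_{k_i}M_i)\al_i$. Let $S_i$ be the simple module with $\udim S_i=\al_i$. The modules supported at $i$ form $\add S_i$. The structure maps of $M$ at $i$ form a complex
\begin{equation}\label{eq:inout}
M_i\xrightarrow{\ \mathrm{out}\ }\bigoplus_{j\neq i}V_{ij}\otimes_{k_j}M_j\xrightarrow{\ \mathrm{in}\ }M_i.
\end{equation}
Here $M\in S_i^\perp$ if and only if $\mathrm{out}$ is injective, and $M\in{}^\perp S_i$ if and only if $\mathrm{in}$ is surjective. Counting dimensions in \eqref{eq:inout}, we obtain
\begin{equation}\label{eq:sign}
M\in{}^\perp S_i\cap S_i^\perp\ \Longrightarrow\ (\udim M,\al_i)\leq0.
\end{equation}

The \emph{reflection functor} $\RRR_i$ replaces $M_i$ by $\Ker(\mathrm{in})$, the map $\mathrm{out}$ by the inclusion, and the map $\mathrm{in}$ by $\mathrm{out}\circ\mathrm{in}$. The map $\mathrm{out}$ induces a morphism $M\to\RRR_iM$ whose kernel and cokernel lie in $\add S_i$.

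\begin{theorem}[{\cite{BK} for quivers, \cite{Kul,DST} for species}]\label{thm:refl}
The functor $\RRR_i$ restricts to an equivalence ${}^\perp S_i\to S_i^\perp$, and $\udim\RRR_iM=s_i(\udim M)$ for $M\in{}^\perp S_i$.
\end{theorem}

We write $\RRR_i^{-1}$ for a quasi-inverse. In the quiver case, we also use Crawley-Boevey's formula \cite[Lemma 1]{CB1}:
\begin{equation}\label{eq:CB}
(\udim M,\udim N)=\dim\Hom(M,N)+\dim\Hom(N,M)-\dim\Ext^1(M,N).
\end{equation}

For a linear form $\theta$, we abbreviate $\theta(\udim M)$ to $\theta(M)$. For $w\in W$, put
\[
\theta_w(x):=\hgt(w^{-1}x),\qquad\FF(w):=\FF_{\theta_w},\qquad\TT(w):={}^\perp\FF(w).
\]
A positive root $\be$ satisfies $\theta_w(\be)<0$ exactly when $\be\in\inv(w)$. In the quiver case, $\FF(w)$ is the category of \cite{BIRS}, indexed as in \cite{Eno2}; see \cite[Section 5]{BKT}.

\subsection{Brick sequences}
The results of this subsection are essentially known in the quiver case \cite{AIRT,BKT,Eno2}. We derive them from Theorem \ref{thm:refl}, so that species are covered as well.

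Every module $M$ has a submodule $M'\in{}^\perp S_i$ with $M/M'\in\add S_i$. Applying this to kernels, we see that a monomorphism of the category ${}^\perp S_i$ has its kernel in $\add S_i$. A monomorphism of $S_i^\perp$ is injective, since $S_i^\perp$ is closed under submodules.

\begin{lemma}\label{lem:step}
Let $w=s_iv$ with $\ell(w)>\ell(v)$. Then $S_i\in\FF(w)$ and $\FF(v)\subset S_i^\perp$. Moreover, $\RRR_i^{-1}$ restricts to an equivalence $\FF(v)\to\FF(w)\cap{}^\perp S_i$ which preserves short exact sequences.
\end{lemma}
\begin{proof}
The first assertion follows from $\theta_w(\al_i)<0<\theta_v(\al_i)$. Note that $\theta_v(\RRR_iN)=\theta_w(N)$ for all $N\in{}^\perp S_i$. Let $M\in{}^\perp S_i$.

Suppose $M\in\FF(w)$. A non-zero submodule of $\RRR_iM$ is of the form $\RRR_iN$ for a non-zero monomorphism $f\colon N\to M$ of ${}^\perp S_i$. Since $\Ker f\in\add S_i$, we have $\theta_w(N)\leq\theta_w(\im f)<0$. Hence $\RRR_iM\in\FF(v)$.

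Conversely, suppose $\RRR_iM\in\FF(v)$, and let $0\neq L\subset M$. Then $\RRR_iL'\to\RRR_iM$ is injective, so $\theta_w(L)=\theta_v(\RRR_iL')+\theta_w(L/L')<0$. Hence $M\in\FF(w)$.

An equivalence preserves cokernels, and cokernels in ${}^\perp S_i$ are the usual ones. So $\RRR_i^{-1}$ takes a short exact sequence to a right exact sequence, which is exact by comparing dimension vectors.
\end{proof}

\begin{lemma}\label{lem:label}
Suppose $\ell(us_j)>\ell(u)$. Then $\FF(u)\subset\FF(us_j)$, and $\TT(u)\cap\FF(us_j)=\add B(u,j)$ for a brick $B(u,j)$ with dimension vector $u(\al_j)$ and endomorphism ring $k_j$. If $u=s_iv$ with $\ell(u)>\ell(v)$, then $B(u,j)\cong\RRR_i^{-1}B(v,j)$.
\end{lemma}
\begin{proof}
We use induction on $\ell(u)$. We have $\FF(e)=0$, so $\FF(s_j)=\add S_j$ by Lemma \ref{lem:step}.

Let $u=s_iv$ be as in the statement. By Lemma \ref{lem:step} and induction, $\FF(us_j)$ contains $S_i$ and $\FF(u)\cap{}^\perp S_i$, hence contains $\FF(u)$. Next, $\TT(u)\subset{}^\perp S_i$. Since ${}^\perp S_i$ is closed under quotients, a module $M\in{}^\perp S_i$ lies in $\TT(u)$ if and only if $\Hom(M,\FF(u)\cap{}^\perp S_i)=0$, that is, $\RRR_iM\in\TT(v)$. Therefore $\TT(u)\cap\FF(us_j)=\RRR_i^{-1}(\TT(v)\cap\FF(vs_j))$.
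\end{proof}

For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, put $w_m:=s_{i_1}\cdots s_{i_m}$ and $B_m:=B(w_{m-1},i_m)$. Following \cite{Eno2}, we call $B_1,\dots,B_l$ a \emph{brick sequence} of $\FF(w)$. Its dimension vectors form the root sequence $\be_1,\dots,\be_l$.

\begin{proposition}\label{prop:seq}
With this notation, the following hold.
\begin{enumerate}
\item For $a\leq b$, every module in $\TT(w_a)\cap\FF(w_b)$ has a filtration whose factors, from the bottom to the top, lie in $\add B_b,\dots,\add B_{a+1}$. In particular, $\udim M\in\N\inv(w)$ for $M\in\FF(w)$.
\item Let $m<n$. Then $\Hom(B_n,B_m)=0$. If $(\be_m,\be_n)>0$, then $\Hom(B_m,B_n)\neq0$.
\item The composition factors in $\md\Pi$ of a module in $\FF(w)$ are among the $S_j$.
\item Every brick in $\FF(w)$ belongs to some brick sequence of $\FF(w)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The case $a=b$ is trivial. For $a<b$, take the torsion submodule with respect to the torsion pair $(\TT(w_{b-1}),\FF(w_{b-1}))$. It lies in $\add B_b$, and the quotient lies in $\TT(w_a)\cap\FF(w_{b-1})$. Now use induction on $b$.

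(2) The vanishing holds since $B_n\in\TT(w_{n-1})$ and $B_m\in\FF(w_{n-1})$. For the second assertion, Lemma \ref{lem:label} allows us to delete the first $m-1$ letters. Then $B_m=S_{i_m}$, and \eqref{eq:sign} applies.

(3) Reflection at $i$ does not change the composition factors other than $S_i$. So the assertion holds for each $B_m$, and then for $\FF(w)$ by (1).

(4) We use induction on $\ell(w)$. A brick $B\in\FF(w)$ has some $S_i$ as a submodule by (3). Then $\al_i\in\inv(w)$, so $\ell(s_iw)<\ell(w)$. If $B=S_i$, it begins a brick sequence. Otherwise $B\in{}^\perp S_i$ since $B$ is a brick. Then $\RRR_iB$ belongs to a brick sequence of $\FF(s_iw)$, and we prefix $s_i$ to the corresponding reduced expression.
\end{proof}

\subsection{Simple objects versus atomic inversions}
We can now prove the first main result.

\begin{theorem}\label{thm:main}
A module $M\in\FF(w)$ is simple in $\FF(w)$ if and only if $\udim M\in\Ainv(w)$. The map $\udim\colon\simp\FF(w)\to\Ainv(w)$ is bijective, and every brick sequence contains all the simple objects.
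\end{theorem}
\begin{proof}
Fix a brick sequence. Suppose that $\udim M=\be_m$ is atomic. By Proposition \ref{prop:two}, it is not a sum of two non-zero elements of $\N\inv(w)$. So Proposition \ref{prop:seq}(1) shows that $M$ is simple and that $M\cong B_m$.

Conversely, let $M$ be simple. Then $M\cong B_m$ for some $m$ by Proposition \ref{prop:seq}(1). Suppose $\be_m=\be_a+\be_b$. Since $(\be_m,\be_m)>0$, we may assume $(\be_m,\be_a)>0$. By Proposition \ref{prop:seq}(2), there is a non-zero morphism between $B_m$ and $B_a$ in one of the two directions. This contradicts Proposition \ref{prop:orth}. Hence $\be_m$ is atomic.
\end{proof}

\subsection{Characterization of the Jordan-H\"older property}
Every object of a torsion-free class $\FF$ has a filtration whose factors are simple in $\FF$. We say that $\FF$ satisfies \emph{(JHP)} if the multiset of isomorphism classes of these factors depends only on the object. Let $\KKK_0(\FF)$ be the Grothendieck group of the exact category $\FF$, and put $L_w:=\bigoplus_{i\in\supp(w)}\Z\al_i$.

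\begin{lemma}\label{lem:K0}
The map $\udim$ induces an isomorphism $\KKK_0(\FF(w))\to L_w$.
\end{lemma}
\begin{proof}
Let $w=s_iv$ with $\ell(w)>\ell(v)$, and assume the assertion for $v$. By Lemma \ref{lem:step}, the group $\KKK_0(\FF(w))$ is generated by $[S_i]$ and the image of $\KKK_0(\FF(v))$ under $\RRR_i^{-1}$. So the image of $\udim$ is $\Z\al_i+s_iL_v=L_w$. It remains to show that $\KKK_0(\FF(w))$ is generated by $\#\supp(w)$ elements. This is clear if $i\notin\supp(v)$.

If $i\in\supp(v)$, then some module in $\FF(v)$ is non-zero at $i$. By Proposition \ref{prop:seq}(3), it has submodules $X\subset Y$ with $Y/X\cong S_i$. The induced map $g\colon\RRR_i^{-1}X\to\RRR_i^{-1}Y$ has kernel $S_i^{\oplus n}$ for some $n$, and $\udim\RRR_i^{-1}X=\udim\RRR_i^{-1}Y+\al_i$. So $\Coker g\in{}^\perp S_i$ has dimension vector $(n-1)\al_i$. This forces $\Coker g=0$ and $n=1$. Hence $[S_i]=[\RRR_i^{-1}X]-[\RRR_i^{-1}Y]$, and the generator $[S_i]$ is redundant.
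\end{proof}

\begin{theorem}\label{thm:jhp}
The following are equivalent for $w\in W$:
\begin{enumerate}
\item $\FF(w)$ satisfies (JHP).
\item $\Ainv(w)$ is linearly independent.
\item $\#\Ainv(w)=\#\supp(w)$.
\item $\Binv(w)$ is a $\Z$-basis of $L_w$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:K0} and Theorem \ref{thm:main}, the set $\Ainv(w)$ generates $L_w$. Thus (2) and (3) both say that it is a $\Z$-basis.

(1) $\Leftrightarrow$ (2): Under (JHP), the multiplicity of each simple object is additive on short exact sequences, so the simple objects form a basis of $\KKK_0(\FF(w))$, as in \cite{Eno1}. Then (2) follows from Lemma \ref{lem:K0}. Conversely, under (2), these multiplicities are determined by the dimension vector.

(2) $\Leftrightarrow$ (4): The set $\Ainv(w)$ generates the cone $\R_{\geq0}\inv(w)$. If it is linearly independent, all its elements are extreme, so it equals $\Binv(w)$ by Theorem \ref{thm:dyer}. If (4) holds, then the coordinates of an inversion in the basis $\Binv(w)$ are integers, and they are non-negative by Theorem \ref{thm:dyer}. So $\Ainv(w)=\Binv(w)$ by Proposition \ref{prop:two}.
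\end{proof}

\begin{corollary}\label{cor:factorial}
Let $G$ be a simply connected simple complex algebraic group whose coroot system is $\Phi$. The Schubert variety $X_w$ in the full flag variety of $G$ is factorial if and only if $\FF(w)$ satisfies (JHP).
\end{corollary}
\begin{proof}
By the factoriality criterion in \cite[Section 1.2]{LRY}, the variety $X_w$ is factorial if and only if the elements $\eta\in\Phi^+$ with $\ell(wt_\eta)=\ell(w)-1$ form a $\Z$-basis of $L_w$. They are the images of the Bruhat inversions under the automorphism $-w^{-1}$ of $L_w$.
\end{proof}

The \emph{Grothendieck monoid} of $\FF(w)$ is the commutative monoid with the same generators and relations as $\KKK_0(\FF(w))$, see \cite{Eno1}. In view of Theorem \ref{thm:main} and Lemma \ref{lem:K0}, one might expect $\udim$ to identify it with $\N\inv(w)$. This is not true in general.

\begin{example}
Take a quiver on the cycle $1-2-3-4-1$, put $\delta=\al_1+\dots+\al_4$, and let $w=s_1s_3s_2s_1s_3s_4s_1s_3$. The root sequence is
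\[
\al_1,\quad\al_3,\quad\al_1+\al_2+\al_3,\quad\al_2+\al_3,\quad\al_1+\al_2,\quad2\delta-\al_4,\quad\delta+\al_1,\quad\delta+\al_3.
\]
The only decompositions of $d=\delta+\al_1+\al_3$ are $\be_1+\be_8$ and $\be_2+\be_7$, so these four roots are atomic. Exchanging the last two letters shows $\Hom(B_7,B_8)=0$.

A non-split sequence $0\to B_1\to E\to B_8\to0$ would satisfy $\Hom(E,B_1)=0$. Then $B_7\subset E$ by Proposition \ref{prop:seq}(1), contradicting $\Hom(B_7,B_1\oplus B_8)=0$. So $\Ext^1(B_8,B_1)=0$, and by symmetry $\Ext^1(B_7,B_2)=0$. By \eqref{eq:CB}, the opposite extension groups vanish too. Hence every short exact sequence in $\FF(w)$ with middle term of dimension vector $d$ splits. Therefore $B_1\oplus B_8$ and $B_2\oplus B_7$ have different classes in the Grothendieck monoid.
\end{example}

\subsection{Enomoto's conjectures}
Assume that we are in the quiver case. Call $\be\in\inv(w)$ a \emph{braid root} of $w$ if it is the middle root of a subword $s_is_js_i$, with $a_{ij}=-1$, in some reduced expression of $w$. In the language of \cite{GL}, it is the highest root of a contractible triple. The following statement is purely combinatorial, but our proof uses modules.

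\begin{proposition}\label{prop:braid}
Every non-atomic inversion of $w$ is a braid root of $w$.
\end{proposition}
\begin{proof}
The statement does not involve $k$, so we take $k$ algebraically closed. Let $(w,\be)$ be a counterexample with $l=\ell(w)$ minimal.

Consider any root sequence $\be_1,\dots,\be_l$ of $w$. Since $\be_1$ and $-w^{-1}\be_l$ are simple roots, $\be_1$ and $\be_l$ are atomic, and so differ from $\be$. Every decomposition of $\be$ involves both $\be_1$ and $\be_l$. Otherwise we could delete the first or the last letter and use the minimality of $l$.

Now fix a reduced expression, and put $\al:=\be_1=\al_i$, $\ga:=\be_l$, $S:=B_1=S_i$ and $T:=B_l$. Since $\be$ is a sum of two inversions, we have $\be=\al+\ga$, and \emph{this is the only decomposition of $\be$}. Comparing norms gives $(\al,\ga)=-1$.

Suppose that $\inv(w)$ contains a simple root $\al_j\neq\al_i$. It begins another root sequence, so $\al_j=\ga$. Then $a_{ij}=-1$, and both $s_i$ and $s_j$ are left descents of $w$. So $w$ has a reduced expression beginning with $s_is_js_i$, and $\be$ is a braid root, a contradiction. By Proposition \ref{prop:seq}(3), it follows that $S$ is the only simple $\Pi$-module in $\FF(w)$. In particular $\Hom(S,T)\neq0$.

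By \eqref{eq:CB}, we have $\Ext^1(T,T)=0$, and there is a non-split sequence $0\to S\to E\to T\to0$. Applying $\Hom(-,T)$, we get
\[
\dim\Hom(E,T)=1+\dim\Hom(S,T)\geq2.
\]
Choose $j\neq i$ with $T_j\neq0$. Then $\dim E_j=\dim T_j$, and $f\mapsto\det f_j$ is a homogeneous polynomial of positive degree on $\Hom(E,T)$. It therefore vanishes at some $f\neq0$. Both $\Ker f$ and $\im f$ are non-zero objects of $\FF(w)$, so their dimension vectors are $\al$ and $\ga$ in some order. As $f$ is not surjective, $\im f\cong S$. The resulting surjection $E\to S$ is non-zero on $S$, because $\Hom(T,S)=0$. Hence the sequence splits, a contradiction.
\end{proof}

\begin{theorem}\label{thm:conj}
In the quiver case, the following are equivalent for a brick $B\in\FF(w)$:
\begin{enumerate}
\item $B$ is not simple in $\FF(w)$.
\item $\udim B$ is a braid root of $w$.
\item There is an exact sequence $0\to S\to B\to T\to0$, where $S$ and $T$ are bricks in $\FF(w)$ with $\Hom(S,T)=0=\Hom(T,S)$.
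\item Some brick sequence of $\FF(w)$ does not contain $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:seq}(4), the brick $B$ lies in some brick sequence, so $\be:=\udim B$ is an inversion. The implication (1) $\Rightarrow$ (2) follows from Theorem \ref{thm:main} and Proposition \ref{prop:braid}. The implication (3) $\Rightarrow$ (1) is clear, and (4) $\Rightarrow$ (1) is part of Theorem \ref{thm:main}.

Assume (2). We first examine how a brick sequence changes under a commutation move or a braid move in the positions $a+1,\dots,b$. The bricks in other positions do not change. The roots in these positions are $\al,\ga$ or $\al,\al+\ga,\ga$, and their order is reversed. By Proposition \ref{prop:seq}(1), the category $\TT(w_a)\cap\FF(w_b)$ has only one module of dimension vector $\al$, and only one of dimension vector $\ga$. Thus only the middle brick of a braid move can be replaced.

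Any two reduced expressions are connected by such moves \cite[Theorem 3.3.1]{BB}. Start with an expression whose brick sequence contains $B$. By (2), there is a chain of moves from it which includes a braid move with middle root $\be$. The first such move has the form
\[
\dots,S,B,T,\dots\quad\longmapsto\quad\dots,T,B',S,\dots.
\]
Apply Proposition \ref{prop:seq}(2) to both sequences. We get $\Hom(T,S)=0=\Hom(S,T)$ and $\Hom(S,B')=0$. We also get $\Hom(S,B)\neq0$, since $(\udim S,\be)=1$. So $B\not\cong B'$, which proves (4). The filtration of $B$ with respect to the new sequence must then have the factors $S$ and $T$, with $S$ at the bottom. This proves (3).
\end{proof}

\begin{example}\label{ex:B2}
Theorem \ref{thm:conj} does not extend to species. Let $a_{12}=-2$, $a_{21}=-1$ and $w=s_1s_2s_1$. The root sequence is $\al_1,\ 2\al_1+\al_2,\ \al_1+\al_2$, so the middle brick is not simple. But $w$ has only one reduced expression, so this brick lies in every brick sequence.
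\end{example}

\begin{example}\label{ex:A3}
The first conjecture of \cite[Section 4.5]{Eno2} predicts an exact sequence $0\to B_a\to B_m\to B_b\to0$ whenever $\be_m=\be_a+\be_b$ and $a<m<b$. In type $A_3$, the expression $s_3s_2s_1s_2s_3$ has the root sequence
\[
\al_3,\quad\al_2+\al_3,\quad\al_1+\al_2+\al_3,\quad\al_1,\quad\al_1+\al_2,
\]
so $\be_3=\be_1+\be_5$. Suppose that $0\to B_1\to B_3\to B_5\to0$ is exact. By Proposition \ref{prop:seq}(2), the module $B_4=S_1$ embeds in $B_5$. Its preimage in $B_3$ has dimension vector $\al_1+\al_3$, hence is $S_1\oplus S_3$. This contradicts $\Hom(B_4,B_3)=0$. So that conjecture is false.
\end{example}

\section{Torsion-free classes associated with arbitrary stability parameters}\label{sec:5}
In this section, $Q$ is a finite quiver without loops with vertex set $I$, the base field is $\C$, and $\theta\colon\Z^I\to\R$ is any linear form. Put $\inv(\theta):=\{\be\in\Phi^+\mid\theta(\be)<0\}$.

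For $\Psi\subset\Phi^+$, let $\Sigma(\Psi)$ be the set of $\be\in\Psi$ such that $p(\be)>\sum_ip(\be_i)$ whenever $\be=\be_1+\dots+\be_m$ with $m\geq2$ and $\be_i\in\Psi$. By induction on the height, every element of $\Psi$ is a sum of elements of $\Sigma(\Psi)$.

\begin{theorem}\label{thm:theta}
The set of dimension vectors of simple objects in $\FF_\theta$ is $\Sigma(\inv(\theta))$. For $\be$ in this set, there is exactly one simple object of dimension vector $\be$ up to isomorphism if $\be$ is real, and there are infinitely many if $\be$ is imaginary.
\end{theorem}

\subsection{Deformations of bricks}
Let $\Rep(\be)$ be the space of representations of the double quiver of $Q$ with dimension vector $\be$. It has the symplectic form $\omega(u,v)=\sum_{a\in Q_1}\tr(u_av_{a^*}-v_au_{a^*})$ and an action of $G=\prod_i\mathrm{GL}_{\be_i}(\C)$, where $\be_i$ denotes, for the moment, the $i$-th coordinate. Let $\g$ be the Lie algebra of $G$, and $\g_0$ the subspace of total trace zero. The moment map is
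\[
\mu\colon\Rep(\be)\to\g_0,\qquad\mu(x)=\sum_{a\in Q_1}[x_a,x_{a^*}].
\]
For $\lambda\in\C^I$ with $\lambda\cdot\be=0$, the points of $\mu^{-1}(\lambda)$ are the modules of dimension vector $\be$ over the deformed preprojective algebra $\Pi^\lambda$. We have $\Pi^0=\Pi$, and \eqref{eq:CB} holds for $\Pi^\lambda$ too \cite{CBK}.

As for any moment map, $\Ker d\mu_x$ is the $\omega$-orthogonal of $\g x$, and $\im d\mu_x$ is the orthogonal of $\End(x)$ under the trace form. Hence $\mu$ is smooth at every brick. If $x\in\mu^{-1}(0)$ is a brick, then $\Ker d\mu_x/\g x$ is a symplectic space of dimension $2p(\be)$.

Given a linear form $\eta$, a non-zero module $M$ is \emph{$\eta$-stable} if $\eta(M)=0$ and $\eta(L)<0$ for all submodules $0\neq L\neq M$. We need two existence theorems.

\begin{theorem}\label{thm:known}
Let $\lambda\in\C^I$, and let $\eta\colon\Z^I\to\Z$ be linear.
\begin{enumerate}
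\item \textup{\cite[Theorem 1.2]{CB2}} The dimension vectors of simple $\Pi^\lambda$-modules form the set $\Sigma(\{\ga\in\Phi^+\mid\lambda\cdot\ga=0\})$.
\item \textup{\cite{BS}} The dimension vectors of $\eta$-stable $\Pi$-modules form the set $\Sigma(\{\ga\in\Phi^+\mid\eta(\ga)=0\})$.
\end{enumerate}
\end{theorem}

For each subspace $P\subset\Q^I$, choose $\lambda(P)\in\C^I$ such that $P=\{e\in\Q^I\mid\lambda(P)\cdot e=0\}$. This is possible because $\C$ has infinite dimension over $\Q$.

\begin{lemma}\label{lem:deform}
Let $B$ be a brick over $\Pi$ with dimension vector $\be$.
\begin{enumerate}
\item If $\lambda\cdot\be=0$, there is a brick $M$ over $\Pi^\lambda$ with $\udim M=\be$ such that every submodule of $M$ has the same dimension vector as some submodule of $B$.
\item $\be$ is a root.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U\subset\Rep(\be)$ be the set of bricks with the stated property on submodules. It is open, since having a subrepresentation of a given dimension vector is a closed condition. It contains $B$ and is stable under non-zero scalars. As $\mu$ is smooth on $U$, the set $\mu(U)$ is an open neighbourhood of $0$ in $\g_0$. It is also stable under non-zero scalars, so $\mu(U)=\g_0$.

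(2) Apply (1) with $\lambda=\lambda(\Q\be)$. The composition factors of $M$ show that $\be$ is a sum of positive roots proportional to $\be$. If they are imaginary, then $\be$ is a root by (R2). Otherwise $\be=n\ga$ for a real root $\ga$, and $n=1$ because $(\be,\be)\leq2$ by \eqref{eq:CB}.
\end{proof}

\subsection{Existence of simple objects}
The following dimension count is modelled on Crawley-Boevey's estimate for modules with prescribed composition factors \cite{CB3}. Since distinct simple objects of $\FF_\theta$ need not be orthogonal, we argue on tangent spaces.

\begin{proposition}\label{prop:exist}
For $\be\in\Sigma(\inv(\theta))$, there is a simple object in $\FF_\theta$ of dimension vector $\be$. There are infinitely many if $\be$ is imaginary.
\end{proposition}
\begin{proof}
The assertion depends on $\theta$ only through the set of vectors $0<e\leq\be$ with $\theta(e)<0$. We may therefore add a small positive multiple of $\hgt$, approximate and rescale, so as to make $\theta$ integral. Put $\eta(e):=\theta(e)\hgt\be-\theta(\be)\hgt e$. Every non-zero $e\in\N^I$ with $\eta(e)\leq0$ satisfies $\theta(e)<0$. So Theorem \ref{thm:known}(2) gives an $\eta$-stable module of dimension vector $\be$, and this module is a brick in $\FF_\theta$.

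Thus the open subset $X\subset\mu^{-1}(0)$ of bricks in $\FF_\theta$ is non-empty. It is smooth and equidimensional, and its $G$-orbits have codimension $2p(\be)$. It suffices to show that the non-simple objects lie in a subset of smaller dimension.

A non-simple object has a filtration with $m\geq2$ factors which are simple in $\FF_\theta$. These are bricks, so their dimension vectors $\ga_1,\dots,\ga_m$ lie in $\inv(\theta)$ by Lemma \ref{lem:deform}(2). There are finitely many such sequences. Fix one, together with an $I$-graded flag of this type. Let $Y\subset X$ be the locally closed subvariety of points which preserve the flag and whose $m$ subquotients are bricks. We show $\dim(G\cdot Y)<\dim X$.

Let $y\in Y$, with subquotients $y_1,\dots,y_m$. Vectors in $T_yY$ preserve the flag, so $\omega$ restricted to $T_yY$ is the sum of the corresponding forms on the diagonal blocks. The $i$-th block lies in $\Ker d\mu_{y_i}$, where the form has rank $2p(\ga_i)$. Hence $\omega$ has rank at most $2\sum_ip(\ga_i)$ on the image $V$ of $T_yY$ in the symplectic space $T_yX/\g y$. The radical of $\omega|_V$ has dimension at most $2p(\be)-\dim V$. Therefore
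\[
\dim V\leq p(\be)+\sum_ip(\ga_i)<2p(\be).
\]
So the differential of the action map $G\times Y\to X$ is nowhere surjective. By generic smoothness, $\dim(G\cdot Y)<\dim X$.
\end{proof}

Taking direct sums, we see that every element of $\inv(\theta)$ is the dimension vector of a module in $\FF_\theta$.

\subsection{Dimension vectors of simple objects}
For the converse, Proposition \ref{prop:orth} reduces the problem to a sublattice of rank at most two. The three cases which appear parallel those of \cite[Theorem 8.1]{CB2}. Compare also the study of totally semistable walls by rank two lattices in \cite{BM}.

\begin{proposition}\label{prop:nec}
If $S$ is simple in $\FF_\theta$, then $\be:=\udim S$ belongs to $\Sigma(\inv(\theta))$.
\end{proposition}
\begin{proof}
We have $\be\in\inv(\theta)$ by Lemma \ref{lem:deform}(2). Suppose that $\be=\ga_1+\dots+\ga_m$ with $m\geq2$, $\ga_i\in\inv(\theta)$ and $\sum_ip(\ga_i)\geq p(\be)$. Take $m$ minimal.

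If $m=2$, then $(\ga_1,\ga_2)\geq-1$ by \eqref{eq:p}. If $m\geq3$, then $(\ga_i,\ga_j)\geq0$ for $i\neq j$, since otherwise Lemma \ref{lem:imag}(1) and \eqref{eq:p} would allow us to merge $\ga_i$ and $\ga_j$. In both cases $(\ga_i,\be-\ga_i)\geq-1$.

On the other hand, each $\ga_i$ is the dimension vector of a module in $\FF_\theta$. So $(\ga_i,\be)\leq0$ by Proposition \ref{prop:orth} and \eqref{eq:CB}. It follows that $(\ga_i,\ga_i)\leq1$, so every $\ga_i$ is imaginary. By (R2), either the $\ga_i$ are pairwise orthogonal, or $m=2$ and $(\ga_1,\ga_2)=-1$.

Let $P$ be the $\Q$-span of the $\ga_i$, and let $M$ be a brick over $\Pi^{\lambda(P)}$ obtained from $S$ by Lemma \ref{lem:deform}(1). By Theorem \ref{thm:known}(1), its composition factors have dimension vectors in $\Sigma(\Phi^+\cap P)$. This set does not contain $\be$, so $M$ is not a simple module. By Lemma \ref{lem:simple} and the choice of $M$,
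\begin{equation}\label{eq:quot}
\theta(N)\geq0\quad\text{for every proper quotient $N$ of $M$}.
\end{equation}
We contradict \eqref{eq:quot} in each case.

\emph{Case 1: the $\ga_i$ are pairwise orthogonal.} Then $P=\Q\be$ by Lemma \ref{lem:imag}(2). So $\theta$ is negative on a simple quotient of $M$.

\emph{Case 2: $m=2$, $(\ga_1,\ga_2)=-1$, and $(\ga_i,\ga_i)<0$ for both $i$.} By Lemma \ref{lem:imag}(3), the form $\theta$ is negative on $\Phi^+\cap P$. So again it is negative on a simple quotient of $M$.

\emph{Case 3: $\be=x+y$ with $\{x,y\}=\{\ga_1,\ga_2\}$, $(x,y)=-1$ and $(y,y)=0$.} Put $c:=p(x)\geq1$ and $y':=x-(c-1)y$. Then
\[
(y',y')=0,\qquad(y,y')=-1,\qquad\be=y'+cy.
\]
Since $\theta$ is negative on $x$, $cy$ and $y$, it suffices to prove the following.

\smallskip
\textbf{(Claim)}: \emph{$M$ has a submodule of dimension vector $y$ or $y'$, or a quotient of dimension vector $y$.}
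\smallskip

A vector $z=ay'+by$ in $P\cap\Z^I$ has integer coefficients $a=-(z,y)$ and $b=-(z,y')$, and $(z,z)=-2ab$. So the only possible real roots in $P$ are $\pm(y'-y)$.

Suppose first that $P$ contains no real root. Then $a\geq0$ for every composition factor of $M$ by (R2), and these coefficients add up to $1$. So the bottom or the top factor of a composition series has dimension vector $by$ with $b\geq1$. Since $p(by)=1=p(y)$ and $by\in\Sigma(\Phi^+\cap P)$, we have $b=1$. This gives the claim.

Suppose next that $\rho=\pm(y'-y)$ is a positive real root. Then $y'=t_\rho(y)$ is a positive imaginary root. Write $\{y,y'\}=\{\delta,\delta+\rho\}$, so that $(\delta,\rho)=-1$ and
\[
\be=(c+1)\delta+n\rho\qquad\text{with $n=1$ or $n=c$}.
\]
The only positive real root in $P$ is $\rho$, and it is not a sum of positive imaginary roots by (R2). Hence $\rho\in\Sigma(\Phi^+\cap P)$. By \eqref{eq:CB}, the simple $\Pi^{\lambda(P)}$-module $E$ of dimension vector $\rho$ is unique, and $\Ext^1(E,E)=0$.

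We show that $E$ occurs at least $n-1$ times in $M$. We may assume $n=c$, and then $(\be,\rho)=n-1$. Since $M$ is a brick which is not simple, one of $\Hom(E,M)$ and $\Hom(M,E)$ vanishes. The other has dimension at least $n-1$ by \eqref{eq:CB}, as required.

Every other composition factor has an imaginary root $b\delta+a\rho$ as its dimension vector. Here $a\geq0$ by (R2), hence $a\leq1$ by the previous paragraph. In both cases $b\geq1$. We have $p(b\delta)=1$ and $p(b\delta+\rho)=b=b\,p(\delta)+p(\rho)$. So membership in $\Sigma(\Phi^+\cap P)$ forces $a=0$ and $b=1$.

Let $L\cong E^{\oplus h}$ be the largest submodule of $M$ all of whose composition factors are $E$. Then $M/L$ has a simple submodule $D$ of dimension vector $\delta$, and $\dim\Ext^1(D,E)=1$ by \eqref{eq:CB}. So the preimage of $D$ in $M$ is either $D\oplus E^{\oplus h}$, or the direct sum of $E^{\oplus(h-1)}$ and an extension of $D$ by $E$. Thus $M$ has a submodule of dimension vector $\delta$ or $\delta+\rho$. This proves the claim.
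\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
By Propositions \ref{prop:exist} and \ref{prop:nec}, only the uniqueness remains. If two simple objects have the same real root as dimension vector, then \eqref{eq:CB} gives a non-zero morphism between them. It is injective by Lemma \ref{lem:simple}, hence an isomorphism.
\end{proof}

For a general torsion-free class, one could try to replace $\inv(\theta)$ by the set of roots which occur as dimension vectors in it. The resulting statement is false, even for real roots.

\begin{example}\label{ex:nonnum}
Let $Q$ be the Kronecker quiver and $\delta=\al_1+\al_2$. By Theorem \ref{thm:known}(1), there is a simple $\Pi$-module $Z$ with $\udim Z=\delta$. Let $\FF$ be the torsion-free class generated by $\FF(s_1s_2)$ and $Z$, and let $B$ be the simple object of $\FF(s_1s_2)$ with $\udim B=\al_1+\delta$. A proper quotient of $B$ has no non-zero morphism to $\FF(s_1s_2)$, nor to $Z$ by Proposition \ref{prop:seq}(3). So $B$ is simple in $\FF$, although $\udim B=\udim S_1+\udim Z$ and $p(\al_1+\delta)=0$.
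\end{example}

\section{Torsion-free classes over path algebras}\label{sec:6}
Let $Q$ be a finite acyclic quiver and $k$ an algebraically closed field. By Kac's theorem \cite{Kac1}, the dimension vectors of indecomposable $kQ$-modules are the positive roots, and each positive real root $\be$ belongs to a unique indecomposable module $M_\be$. The torsion-free classes in $\md kQ$ with finitely many indecomposable objects are exactly the categories
\[
\FF_Q(w):=\add\bigoplus_{\be\in\inv(w)}M_\be,
\]
where $w$ is sortable for the Coxeter element $c_Q$ of $Q$ \cite{AIRT,Tho}. The following extends \cite[Theorem B]{Eno2} from Dynkin quivers to all acyclic quivers.

\begin{theorem}\label{thm:path}
Let $w$ be $c_Q$-sortable. Then $\udim$ gives a bijection $\simp\FF_Q(w)\to\Ainv(w)$.
\end{theorem}
\begin{proof}
An indecomposable module $M$ lies in $\FF_Q(w)$ if and only if $\theta_w(M)<0$. Since $\FF_Q(w)$ is closed under submodules, it is the class $\FF_{\theta_w}$ in $\md kQ$. A simple object is indecomposable, so it is some $M_\be$.

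If $\be$ is atomic, then $M_\be$ is simple by Proposition \ref{prop:two}. Otherwise, write $\be=\ga+\ga'$ with $\ga,\ga'\in\inv(w)$ and $(\be,\ga)>0$. As $(-,-)$ is the symmetrized Euler form, we have
\[
\dim\Hom(M_\be,M_\ga)+\dim\Hom(M_\ga,M_\be)\geq(\be,\ga)>0.
\]
So $M_\be$ is not simple by Proposition \ref{prop:orth}.
\end{proof}

\end{document}
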